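\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
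\DeclareMathOperator{\re}{Re}

\title[Singularities of infinite type for Allen--Cahn systems]{Singularities of infinite type for two-dimensional vectorial Allen--Cahn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bethuel proved that bounded-energy solutions of a planar vectorial Allen--Cahn system concentrate on a stationary one-dimensional varifold. He left open whether this varifold can have a singularity of infinite type, that is, a point near which it is not a finite network. We show that it can. The potential is an explicit quartic polynomial with non-degenerate wells, and the solutions are stable. We also find how complicated the singular set can be. It is always countable, and a point of its $n$-th derived set, $n\geq1$, has density at least $n+2$ times the least density. Every $n$ occurs, and the constant $n+2$ is optimal. The construction rests on a converse to Bethuel's theorem for a class of nearly parallel networks.
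\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R^d\to[0,\infty)$ be smooth. We call $V$ a \emph{multi-well potential} if it has finitely many zeros, at least two, all with positive definite Hessian, and if $u\cdot DV(u)\geq c|u|^2$ for large $|u|$. On a planar domain $\Omega$ we consider the energy
\[
 E_\eps(u;\Omega):=\int_\Omega\Big(\frac\eps2|\nabla u|^2+\frac1\eps V(u)\Big)
\]
and its critical points,
\begin{equation}\label{eq:AC}
 -\eps\Delta u+\frac1\eps DV(u)=0 .
\end{equation}
For scalar equations the limit $\eps\to0$ is described by Hutchinson and Tonegawa \cite{HT}, and for the gradient flow by Ilmanen \cite{Il}. For minimizers of systems it is described by Baldo \cite{Ba} and Fonseca and Tartar \cite{FT}.

General solutions of systems were first treated by Bethuel \cite{Be}. He proved that if $u_j$ solves \eqref{eq:AC} with $\eps=\eps_j\to0$ and bounded energy, then along a subsequence
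\begin{equation}\label{eq:limit}
 \frac1{\eps_j}V(u_j)\dd x\dd y\ \stackrel{*}{\rightharpoonup}\ \zeta=\Theta\,\cH^1\llcorner S .
\end{equation}
Here $S$ is closed and $1$-rectifiable, $\Theta$ is locally bounded away from zero, and the varifold $\mathbf V(S,\Theta)$ is stationary. Outside an $\cH^1$-null set, $S$ is locally a segment. Dai, Fu, Wang and Wang extended this theory to the boundary \cite{DFWW2} and to the parabolic system \cite{DFWW}. The present paper starts from \cite{DFWW}.

These results do not say that $S$ is a network. A point $p\in S$ is \emph{regular} if $S$ agrees with a line near $p$. It is of \emph{finite type} if $S$ agrees near $p$ with a finite union of half-lines issuing from $p$, and of \emph{infinite type} otherwise. Allard and Almgren \cite{AA} showed that a stationary varifold with density bounded below may have points of infinite type, but not if its densities form a discrete set. This excludes such points for the scalar double-well equation, where the densities are quantized.

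For systems the densities need not be quantized. There are \emph{pseudo-profiles}, transition layers that oscillate along the interface; see \cite{Be} and the recent work of Bethuel, Liu and Oliver Bonafoux \cite{BLO}. They carry the residual density $\rho$ that drives the tangential mobility in \cite{DFWW}. Bethuel therefore could not exclude singularities of infinite type, and he named their existence as one of the main problems left open in \cite{Be}. The same gap is visible in \cite{DFWW}, where the balance law at a junction is derived under the assumption that finitely many arcs meet there.

We show that singularities of infinite type do occur, and we give the optimal bound on their complexity.

\subsection{Main results}

For $(v,z)\in\R\times\C=\R^3$ put
\[
 V_\circ(v,z):=\tfrac14\big(v^2+|z|^2-1\big)^2+\tfrac18|z|^2,\qquad a^\pm:=(\pm1,0).
\]
For $m\geq1$ and $u=(u_0,\dots,u_m)\in(\R^3)^{m+1}$, with $u_i=(v_i,z_i)$, define
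\begin{equation}\label{eq:V}
 V(u):=\sum_{i=0}^mV_\circ(u_i)+P(u),\qquad P(u):=(\re z_0)^2\sum_{i=1}^m|z_i|^2 .
\end{equation}
This quartic polynomial is a multi-well potential with wells $\{a^+,a^-\}^{m+1}$. Indeed $D^2V_\circ(a^\pm)>0$, the term $P$ vanishes to fourth order at the wells, and $u\cdot DP=4P\geq0$.

Let $\Sing^{(0)}=\Sing$ be the set of non-regular points of $S$, and let $\Sing^{(n+1)}$ be the set of accumulation points of $\Sing^{(n)}$ in $\Omega$. Every point of $\Sing^{(1)}$ is of infinite type. We say that a solution $u$ is \emph{locally minimizing} if $E_\eps(u+\psi;\Omega)\geq E_\eps(u;\Omega)$ for all $\psi\in C^1_c(\Omega)$ with $\|\psi\|_\infty$ small enough. Such a solution is stable.

\begin{thm}[Singularities of infinite type]\label{thm:main}
Let $m\geq2$ and let $V$ be given by \eqref{eq:V}. There are a disc $\Omega$, numbers $\eps_j\to0$, and smooth locally minimizing solutions $u_j$ of \eqref{eq:AC} with bounded energy, such that \eqref{eq:limit} holds and
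\[
 \Sing^{(m-1)}\neq\varnothing .
\]
The set $S$ is a union of $m+1$ Lipschitz graphs. Up to an $\cH^1$-null set it is the jump set of the $L^1$ limit of $u_j$. In particular, a singularity of infinite type occurs for a quartic potential on $\R^9$.
\end{thm}

The second theorem applies to every limit \eqref{eq:limit}, for every multi-well potential. We write $\Theta(p):=\lim_{r\to0}\zeta(B_r(p))/2r$.

\begin{thm}[Optimal structure of the singular set]\label{thm:structure}
Let $\zeta=\Theta\,\cH^1\llcorner S$ be the weight of a stationary rectifiable varifold in an open subset of $\R^2$, with support $S$ and with $\Theta\geq\eta>0$ $\zeta$-almost everywhere. Then $\Sing^{(1)}$ is exactly the set of points of infinite type, and
\begin{equation}\label{eq:rank}
 \Theta(p)\geq(n+2)\,\eta\qquad\text{for all }n\geq1,\ p\in\Sing^{(n)} .
\end{equation}
In particular $\Sing$ is countable. For no $n\geq 1$ can the constant $n+2$ be increased, even among limits of locally minimizing solutions of \eqref{eq:AC}.
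\end{thm}

Theorem~\ref{thm:main} comes from a partial converse to Bethuel's theorem. Set $\theta_*:=5/6$; this is the energy of a minimizing heteroclinic of $V_\circ$.

\begin{defn}[Webs]\label{def:web}
Let $H>0$. An \emph{$H$-web} $\cW$ consists of continuous functions $h_0,\dots,h_m$ on $[0,1]$, each with finitely many affine pieces, and a piecewise constant \emph{tension} $\theta_0:[0,1]\to(0,\theta_*)$. Put $\theta_i:=\theta_*$ for $i\geq1$, and for $i\geq0$ put $\alpha_i:=\arctan h_i'$ and $f_i:=\theta_i(\cos\alpha_i,\sin\alpha_i)$. We require:
\begin{enumerate}[label=(\alph*)]
\item $\sum_{i=0}^mf_i=(F,0)$, where $F:=(m+1)\theta_*-H$;
\item for $i\geq1$, the slope $h_i'$ jumps only at points where $h_i=h_0$.
\end{enumerate}
The graph $\Gamma_i$ of $h_i$ is the $i$-th \emph{strand}, and $\zeta_\cW:=\frac12\sum_i\theta_i\,\cH^1\llcorner\Gamma_i$.
\end{defn}

Conditions (a) and (b) make $\zeta_\cW$ stationary in $(0,1)\times\R$. The first component of (a) gives
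\begin{equation}\label{eq:small}
 \theta_0\geq\theta_*-H,\qquad\text{and}\qquad
 \theta_0<\theta_*\iff\theta_*\sum_{i=0}^m(1-\cos\alpha_i)<H .
\end{equation}
Thus all slopes are small when $H$ is small.

\begin{thm}[Realization of webs]\label{thm:web}
For each $m\geq1$ there is $H_0>0$ with the following property. Let $\cW$ be an $H$-web with $H\leq H_0$, and let $\Omega\Subset(0,1)\times\R$. For all small $\eps$ there is a smooth locally minimizing solution $u_\eps$ of \eqref{eq:AC} in $\Omega$, with the potential \eqref{eq:V}, such that $E_\eps(u_\eps;\Omega)\leq2(m+1)$ and
\[
 \frac1\eps V(u_\eps)\dd x\dd y\stackrel*\rightharpoonup\zeta_\cW,\qquad
 u_{\eps,i}\to\big(\sgn(y-h_i(x)),0\big)\ \text{ in }L^1(\Omega).
\]
\end{thm}

\begin{rem}[Relation to the elliptic and parabolic theories]
Theorem~\ref{thm:structure} improves the $\cH^1$-null singular set of \cite{AA,Be} to a countable one. Theorem~\ref{thm:main} shows that it need not be discrete, even for stable solutions and a polynomial potential. By contrast, limits of stable solutions of the planar scalar equation are disjoint segments \cite{To}. Our solutions are also equilibria of the parabolic system in $\Omega$, so the finiteness assumed for junctions in \cite{DFWW} is not a local consequence of the equation. The potentials \eqref{eq:V} are special, and we make no claim about generic ones.
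\end{rem}

\subsection{Proof strategy and organization}

Near a point of infinite type, edges meet at angles that tend to zero. One fixed potential must therefore support stable junctions with arbitrarily small angles. We obtain them from a topological constraint, without constructing any junction profile.

\medskip\noindent\textbf{Step 1: A layer with adjustable tension.}
The heteroclinics of $V_\circ$ form a circle, parametrized by a phase $\varphi$. If $\varphi$ turns along the interface, the tension drops below $\theta_*$ and $\rho$ becomes positive. We show that these pseudo-profiles are calibrated.

\medskip\noindent\textbf{Step 2: Hooks.}
We regard $x$ as time, and $u$ as a path in a space of functions of $y$. The coupling $P$ lets the $i$-th layer cross the $0$-th at low cost only when $\cos\varphi$ is near zero. So each time $\varphi$ passes a multiple of $\pi$, every layer lies on a definite side of the $0$-th one. The list of these sides determines a homotopy class. If $H$ is small, every class contains a solution.

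\medskip\noindent\textbf{Step 3: Realization.}
A web determines a homotopy class. The calibration shows that the minimizers in this class converge to the web.

\medskip\noindent\textbf{Step 4: Infinite webs.}
An exact local surgery replaces a vertex of a web by a vertex of the same kind and a simpler one. Iteration gives Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Step 5: The upper bound.}
A stationary varifold in the plane is given locally by the Hessian of a convex function. Convexity forces the density to drop by $\eta$ along singular points approaching a given point.

\medskip
Several ingredients are borrowed. The potential $V_\circ$ and its explicit kinks come from the model of Montonen \cite{Mo} and Sarker, Trullinger and Bishop \cite{STB}. The view of planar solutions as paths of one-dimensional profiles appears in \cite{ABG,Sc,AM,MS}, and the last two works use a prescribed Hamiltonian or the Jacobi metric. Our infinite webs resemble the inelastic collapse of particles on a line \cite{MY}. The convex function in Step 5 is Airy's stress function.

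\medskip\noindent\textbf{Organization of the paper.}
Sections~\ref{sec:profiles}--\ref{sec:structure} carry out Steps 1--5 in this order.

\section{Pseudo-profiles and their calibration}\label{sec:profiles}

In this section $\eps=1$, and we study a single layer, with potential $V_\circ$.

\subsection{The profiles}
For $|k|<1/2$ let
\[
 \lambda:=\sqrt{\tfrac14+k^2},\qquad b:=1-2\lambda^2,\qquad g_k:=b(1-v^2)-|z|^2,\qquad \cE_k:=\{g_k=0\},
\]
\[
 W_k:=\frac\lambda2(2+b)\Big(v-\frac{v^3}3\Big)-\frac\lambda2\,v|z|^2 .
\]
Then $\nabla W_k=\lambda(1-v^2+\frac12g_k,\,-vz)$. Substituting $|z|^2=b(1-v^2)-g_k$, one finds
\begin{equation}\label{eq:BPS}
 V_\circ+\frac{k^2}2|z|^2=\frac12|\nabla W_k|^2+\frac{2-\lambda^2}8\,g_k^2 .
\end{equation}
The map
\[
 Q_k(x,y):=\big(\tanh\lambda y,\ \sqrt b\,e^{ikx}\sech\lambda y\big)
\]
takes values in the ellipsoid $\cE_k$ and solves $\Delta Q_k=DV_\circ(Q_k)$. It satisfies $\partial_xQ_k=(0,ikz)$ and $\partial_yQ_k=\nabla W_k(Q_k)$. By \eqref{eq:BPS} its energy per unit length is
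\[
 e(k):=W_k(a^+)-W_k(a^-)=2\lambda-\tfrac43\lambda^3 .
\]
We define the current and the tension by
\begin{equation}\label{eq:theta}
 j(k):=e'(k)=\frac{2kb}\lambda,\qquad\theta(k):=e(k)-kj(k),\qquad\text{so that}\quad\theta'=-kj' .
\end{equation}
Note that $\theta(0)=\theta_*$ and $j'(0)=2$.

\subsection{The calibration}
Let $\pi_k$ be the nearest-point projection onto $\cE_k$. With $\varphi=\arg z$, the form $d\varphi\wedge dv$ is a smooth area form on $\cE_k$. Near $\cE_0$, and for small $k$, set
\[
 \omega_k:=\frac{j(k)}2\,\pi_k^*(d\varphi\wedge dv),\qquad Z_k:=W_k-\frac{kj(k)}2\,v\circ\pi_k .
\]
The form $\omega_k$ is closed. Moreover $\nabla Z_k(a^\pm)=0$ and $Z_k(a^+)-Z_k(a^-)=\theta(k)$. We write $\partial_\alpha^\perp:=-\sin\alpha\,\partial_x+\cos\alpha\,\partial_y$, and $u^*\omega_k:=\omega_k(u)(\partial_xu,\partial_yu)$.

\begin{lem}[Calibration]\label{lem:cal}
There are $k_0>0$ and a neighborhood $\cO$ of $\cE_0$ with the following properties. For $|k|<k_0$ we have $j'(k)>0$. For every such $k$, every $C^1$ map $u$ with values in $\cO$, every $\alpha\in\R$ and every $t>0$,
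\begin{equation}\label{eq:cal}
 \tfrac12|\nabla u|^2+t^2V_\circ(u)\ \geq\ t\,\partial_\alpha^\perp Z_k(u)+u^*\omega_k .
\end{equation}
\end{lem}

\begin{proof}
After a rotation and a dilation of the plane we may take $\alpha=0$ and $t=1$. Consider
\[
 \Lambda_k(u,A,B):=\tfrac12|A|^2+\tfrac12|B|^2+V_\circ(u)-dZ_k(B)-\omega_k(A,B).
\]
For small $k$ this is a uniformly convex quadratic function of $(A,B)$. Its minimum $G_k(u)$ is smooth in $(k,u)$, and we must show $G_k\geq0$. By \eqref{eq:BPS}, $G_0=\frac7{32}g_0^2$.

Let $k\neq0$, and evaluate at $u=Q_k$, $A=\partial_xQ_k$, $B=\partial_yQ_k$. Here $d\varphi(A)=k$, $dv(A)=d\varphi(B)=0$, and $dv(B)=\lambda(1-v^2)$. Hence
\[
 \omega_k(\cdot,B)=k|z|^2\,d(\varphi\circ\pi_k)=\langle A,\cdot\rangle,\qquad
 dZ_k+\omega_k(A,\cdot)=dW_k=\langle B,\cdot\rangle .
\]
So $\partial_A\Lambda_k=\partial_B\Lambda_k=0$ along $Q_k$, and by \eqref{eq:BPS},
\[
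 G_k(Q_k)=V_\circ+\tfrac{k^2}2|z|^2-\tfrac12|\nabla W_k|^2=0 .
\]
The Lagrangian $\Lambda_k$ differs from the energy density by a null Lagrangian, so $Q_k$ solves its Euler--Lagrange equation. Since $\partial_A\Lambda_k$ and $\partial_B\Lambda_k$ vanish along $Q_k$, so does $\partial_u\Lambda_k$. The image of $Q_k$ is dense in $\cE_k$. Therefore $G_k=0$ and $\nabla G_k=0$ on $\cE_k$.

The second normal derivative of $G_0$ on $\cE_0$ is positive. By continuity, for small $k$ the function $G_k$ is convex along normal segments to $\cE_k$ of a fixed length. Thus $G_k\geq0$ on a fixed neighborhood of $\cE_0$.
\end{proof}

\subsection{One-dimensional slices}
Let $q_{h,\varphi}(y):=\big(\tanh\frac{y-h}2,\ 2^{-1/2}e^{i\varphi}\sech\frac{y-h}2\big)$ and $q:=q_{0,0}$. These functions form a cylinder $\cM$ in the affine Hilbert space $q+L^2(\R;\R^3)$. For $U$ in this space put
\[
 K_\circ(U):=\int_\R\Big(\tfrac12|U'|^2+V_\circ(U)\Big)\dd y-\theta_*
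 =\int_\R\Big(\tfrac12|U'-\nabla W_0(U)|^2+\tfrac7{32}g_0(U)^2\Big)\dd y ,
\]
with $K_\circ(U)=+\infty$ if $U'\notin L^2$.

\begin{lem}\label{lem:slice}
If $K_\circ(U^n)\to0$, then $\dist_{H^1}(U^n,\cM)\to0$.
\end{lem}

\begin{proof}
Translate so that $v^n(0)=0$. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a solution of $U'=\nabla W_0(U)$ lying on $\cE_0$, with $v(0)=0$. The limit is thus some $q_{0,\varphi}$, and its energy $\theta_*$ is the limit of the energies. Consequently $(U^n)'$ converges strongly in $L^2$, and the energy of $U^n$ on $\{|y|>Y\}$ is uniformly small for large $Y$ and $n$. On this set $U^n$ must then stay near $a^\pm$, where $V_\circ\geq c|U-a^\pm|^2$. This gives convergence in $H^1$.
\end{proof}

The cylinder $\cM$ is a closed embedded orbit of the isometric action by translations in $y$ and rotations of $z$. Hence it has a tubular neighborhood of some uniform radius $r_0$. Every $U$ with $\dist_{L^2}(U,\cM)<r_0$ can be written uniquely as
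\begin{equation}\label{eq:tube}
 U=q_{h,\varphi}+R,\qquad R\perp T_{q_{h,\varphi}}\cM,\qquad\|R\|_{L^2}<r_0 ,
\end{equation}
and $q_{h,\varphi}$ is the nearest point to $U$. After decreasing $r_0$, the \emph{coordinates} $(h,\varphi)$ are $C^1$ functions of $U$ with bounded differential. Along a path we always lift $\varphi$ to $\R$.

\begin{rem}[Slices of tilted profiles]\label{rem:tilt}
Rotate $Q_k$ in the plane by a small angle $\alpha$, with $k$ small. Its slice at $x=0$ is $H^1$-close to $q$. This slice is invariant under $(v,z)(y)\mapsto(-v,\bar z)(-y)$, an isometry that changes the signs of both coordinates. So its coordinates are $(0,0)$. The slice at $x$ is obtained from it by a translation and a rotation, and has coordinates $(x\tan\alpha,\ kx/\cos\alpha)$.
\end{rem}

\section{Solutions in homotopy classes}\label{sec:homotopy}

We now treat the full potential \eqref{eq:V}, still with $\eps=1$. A slice is a tuple $U=(U_0,\dots,U_m)$, and
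\[
 K(U):=\sum_{i=0}^mK_\circ(U_i)+\int_\R P(U)\dd y\ \geq0 .
\]
Let $0<r<r_0$. If every $U_i$ is within $L^2$-distance $r$ of $\cM$, let $(h_i,\varphi_i)$ be its coordinates, and set
\[
 \varphi:=\varphi_0,\qquad w_i:=h_i-h_0\quad(i\geq1),\qquad\gamma(U):=(h_0,\dots,h_m,\varphi).
\]
On $\cM^{m+1}$ we have
\begin{equation}\label{eq:KM}
 K=\cos^2\varphi\,\sum_{i=1}^mc(w_i),\qquad
 c(w):=\frac14\int_\R\sech^2\frac y2\,\sech^2\frac{y-w}2\dd y ,
\end{equation}
and $0<c(w)\leq Ce^{-|w|/2}$. In particular $K=0$ on the hyperplanes $\varphi\in\frac\pi2+\pi\Z$, which we call \emph{gates}.

\subsection{The constraint}
Define
\[
 X:=\Big\{\gamma\in\R^{m+2}:\ \dist(\varphi,\pi\Z)\geq\tfrac12\ \text{ or }\ \min_i|w_i|\geq\tfrac12\Big\}.
\]
The intersection of $X$ with a \emph{slab} $\{|\varphi-n\pi|<\frac12\}$ has $2^m$ convex components, labeled by the signs of $w_1,\dots,w_m$. Between two consecutive slabs lies a convex chamber containing one gate. So $X$ has the homotopy type of a graph with one vertex for each chamber and $2^m$ edges between consecutive vertices.

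A curve in $X$ with endpoints on gates has an \emph{itinerary}. This is the finite list of its complete crossings of slabs, each recorded with its direction and its signs. Two curves with the same endpoints are homotopic exactly when their itineraries agree after repeatedly cancelling crossings that are undone at once. The homotopy class is preserved under uniform limits with fixed endpoints, because $X$ is a deformation retract of a uniform neighborhood.

Let $\cC$ be the set of slices with $\dist_{L^2}(U_i,\cM)\leq r$ for all $i$ and $\gamma(U)\in X$. Let $\cC^\circ\subset\cC$ be the $L^2$-open set where these inequalities are strict and $\gamma(U)$ is interior to $X$. A \emph{path} is an $H^1$ map $x\mapsto U(x)\in\cC$, for the $L^2$ metric, defined on some interval $[0,L]$. The length $L$ is free. The \emph{action} is
\begin{equation}\label{eq:action}
 \cA(U):=\int_0^L\Big(\tfrac12\|\partial_xU\|_{L^2}^2+K(U)+H\Big)\dd x
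 =E_1\big(u;(0,L)\times\R\big)-FL ,
\end{equation}
where $u(x,y):=U(x)(y)$ and $F=(m+1)\theta_*-H$.

\begin{prop}[Every class contains a solution]\label{prop:min}
Given $r$, the following holds for all sufficiently small $H>0$. Let $\bar U$ be a path of finite action whose endpoints lie in $\cM^{m+1}$, on two different gates. Then $\cA$ attains its minimum among the paths $U$ with the same endpoints for which $\gamma(U)$ is homotopic to $\gamma(\bar U)$ in $X$. Every minimizer stays in $\cC^\circ$.

The corresponding map $u$ is a smooth solution of $\Delta u=DV(u)$, and it is locally minimizing on bounded subdomains of the strip. If $L\geq1$, then $|u|+|\nabla u|\leq C_m$, where $C_m$ depends only on $m$.
\end{prop}

\begin{proof}
\emph{Step 1: existence.}
Along any path, $|\frac{d}{dx}\gamma(U)|\leq C\|\partial_xU\|_{L^2}$. On a minimizing sequence we therefore have $L\leq\cA/H$ and $\pi^2\leq CL\cA$, so the lengths are bounded above and below. Reparametrize linearly on $[0,1]$. A subsequence of the maps $u-(q,\dots,q)$ converges weakly in $H^1$ of the strip. Then every slice converges weakly in $L^2$, and the coordinates converge uniformly by the Arzel\`a--Ascoli theorem. The decomposition \eqref{eq:tube}, with $\|R\|_{L^2}\leq r$, passes to such limits. So the limit is a path in the same class. It is a minimizer by lower semicontinuity of the energy.

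\smallskip
\emph{Step 2: slices of small energy.}
Let $\Pi U\in\cM^{m+1}$ be the nearest point to $U\in\cC$. Write $o_\kappa(1)$ for quantities that tend to zero with $\kappa$, uniformly in $U$ and in $H\leq\kappa$. If $K(U)\leq\kappa$, Lemma~\ref{lem:slice} gives $\|U-\Pi U\|_{H^1}=o_\kappa(1)$. Hence $K=o_\kappa(1)$ on the segment from $U$ to $\Pi U$. The coordinates are constant on this segment.

By \eqref{eq:KM}, it follows that there is $\kappa_0>0$ such that $K(U)\geq\kappa_0$ in each of the following cases:
\begin{itemize}
\item some $U_i$ has $L^2$-distance at least $r/2$ from $\cM$;
\item $\dist(\varphi,\pi\Z)\leq1$ and $\min_i|w_i|\leq1$.
\end{itemize}
So there is $d_0>0$ with this property: if a path meets $\cC\setminus\cC^\circ$, then $K\geq\kappa_0$ within $L^2$-arclength $d_0$ of the meeting point.

\smallskip
\emph{Step 3: an excursion is expensive.}
Let $U$ be a minimizer and suppose that $U(x_0)\notin\cC^\circ$. Let $H\leq\kappa<\kappa_0$. The function $K(U(x))$ is lower semicontinuous and vanishes at both ends. Let $x_-<x_0<x_+$ be the nearest times at which it is at most $\kappa$, and let $\ell$ be the $L^2$-length of the path on $[x_-,x_+]$. The integrand in \eqref{eq:action} is at least $\sqrt{2K}\,\|\partial_xU\|_{L^2}$. So the action on $[x_-,x_+]$ is at least $\sqrt{2\kappa}\,\ell$, and also at least $c_0:=\sqrt{2\kappa_0}\,d_0$. It is therefore at least
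\begin{equation}\label{eq:expensive}
 \tfrac12\big(c_0+\sqrt{2\kappa}\,\ell\big).
\end{equation}

\smallskip
\emph{Step 4: a cheaper replacement.}
A curve of $L^2$-length $\ell'$ on which $K\leq K'$ can be traversed with action at most $\ell'\sqrt{2(K'+H)}$, by moving at speed $\sqrt{2(K'+H)}$.

Join $U(x_\pm)$ to $\Pi U(x_\pm)$ by a segment, and then turn $\varphi$ to the nearest gate. By \eqref{eq:KM}, $K$ does not increase during the turn. By Step 2, for small $\kappa$ these pieces stay in $\cC$ and cost $o_\kappa(1)$.

Adding the two turns to $\gamma(U)|_{[x_-,x_+]}$ gives a curve in $X$ with endpoints on gates and length at most $C(1+\ell)$. It has at most $C(1+\ell)$ crossings. For each crossing, take the value of $(h_0,\dots,h_m)$ at some time during that crossing. Keep $h_0$, and replace each $w_i$ by $w_i+2\log(1/H)\sgn w_i$. Now build a path in $\cM^{m+1}$ as follows. Move in a straight line inside the current gate to the first of these positions. Turn $\varphi$ by $\pm\pi$, in the direction of the crossing. Move inside the new gate to the next position, and so on. At the end, move to the final point and adjust the phases $\varphi_1,\dots,\varphi_m$ inside the last gate.

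This path has the same itinerary. Its length is at most $C\log(1/H)(1+\ell)$, and $K\leq CH$ along it by \eqref{eq:KM}. We have thus replaced $U|_{[x_-,x_+]}$, within its class, by a path of action at most
\[
 o_\kappa(1)+C\sqrt H\log(1/H)\,(1+\ell).
\]
Fix $\kappa$ small, and then take $H$ small. This is less than \eqref{eq:expensive}, a contradiction. The choices do not depend on $\bar U$.

\smallskip
\emph{Step 5: the equation.}
The minimizer is a compact curve in the open set $\cC^\circ$. Hence $u+\psi$ is admissible whenever $\psi\in C_c^1$ is supported in a fixed bounded subdomain and $\|\psi\|_\infty$ is small. By \eqref{eq:action}, $u$ is locally minimizing and is a weak solution. It is smooth, since $DV(u)\in L^p_{\rm loc}$ for all finite $p$.

Choose $M>\sqrt{m+1}$ so that $u\cdot DV(u)\geq0$ for $|u|\geq M$. The boundary values are bounded by $\sqrt{m+1}$, so we may test the equation with $(|u|-M)_+u/|u|$. This gives $|u|\leq M$. Then $\Delta u$ is bounded, the boundary values are bounded in $C^2$, and the gradient bound follows from standard elliptic estimates.
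\end{proof}

For a minimizer with $L\geq1$, the difference $U_i(x)-q_{h_i(x),\varphi_i(x)}$ has $L^2$ norm at most $r$ and a Lipschitz constant depending only on $m$. Its supremum is thus at most $Cr^{2/3}$. \emph{We now fix $r$} so small that the segment joining $u_i(x,y)$ to $q_{h_i(x),\varphi_i(x)}(y)$ always lies in $\cO$. In particular, Lemma~\ref{lem:cal} applies to every component $u_i$.

\section{Realization of webs}\label{sec:webs}

This section proves Theorem~\ref{thm:web}. We construct $u$ at scale one and set $u_\eps(x,y):=u(x/\eps,y/\eps)$. Square brackets denote increments between two values of $x$.

\subsection{The flux of the calibration}

\begin{lem}\label{lem:flux}
Let $u$ be a minimizer from Proposition~\ref{prop:min} with $L\geq1$ and total energy $O(1/\eps)$. Let each of $x_1<x_2$ be an endpoint of $[0,L]$ or have distance at least $1$ from the endpoints. Then, for $|k|<k_0$ and every $\alpha$,
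\[
 \int_{x_1}^{x_2}\!\!\int_\R\big(\partial_\alpha^\perp Z_k(u_i)+u_i^*\omega_k\big)\dd y\dd x
 =\theta(k)\big(\cos\alpha\,[x]+\sin\alpha\,[h_i]\big)+j(k)[\varphi_i]+O(\eps^{-1/2}).
\]
\end{lem}

\begin{proof}
Write $u_i=\hat u+R$, where $\hat u(x,y):=q_{h_i(x),\varphi_i(x)}(y)$. For almost every $x$ we have $\int\partial_yZ_k(u_i)\dd y=\theta(k)$. Since $\nabla Z_k(a^\pm)=0$,
\[
 |Z_k(u_i)-Z_k(\hat u)|\leq C|R|\big(|R|+e^{-|y-h_i|/2}\big).
\]
The integral of this in $y$ is $O(1)$. Hence $\iint\partial_xZ_k(u_i)=-\theta(k)[h_i]+O(1)$.

Next, $\hat u^*\omega_k=\varphi_i'\,\omega_k(\partial_\varphi\hat u,\partial_y\hat u)$. The projection $\pi_k$ preserves $\arg z$, and $v\circ\pi_k(\hat u)$ runs from $-1$ to $1$. So $\iint\hat u^*\omega_k=j(k)[\varphi_i]$. Apply Stokes' theorem to the homotopy $\hat u+sR$, $0\leq s\leq1$, which takes values in $\cO$. The terms at $y=\pm Y$ tend to zero along a sequence $Y\to\infty$, because $R$, $\nabla u$ and $\nabla\hat u$ are square integrable. Therefore
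\[
 \Big|\iint\big(u_i^*\omega_k-\hat u^*\omega_k\big)\Big|\leq C\sum_{x\in\{x_1,x_2\}}\|R(x,\cdot)\|_{L^2}\big(1+\|\partial_yu(x,\cdot)\|_{L^2}\big).
\]
At an endpoint, $R=0$. Elsewhere we use $|\Delta\nabla u|\leq C|\nabla u|$. Interior estimates then bound $\|\nabla u(x,\cdot)\|^2_{L^2}$ by a constant times the total energy, which is $O(1/\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:web}}

We take $H_0$ small enough for Proposition~\ref{prop:min} and for the smallness requirements below. In this proof we write $\bar h_i$ for the functions of the web, and $\bar w_i:=\bar h_i-\bar h_0$. The letters $h_i,w_i,\varphi$ are kept for coordinates of paths.

Choose $0=t_0<\dots<t_N=1$ so that on each interval $(t_{l-1},t_l)$ all $f_i$ are constant and each $\bar w_i$ has constant sign or vanishes identically. By \eqref{eq:theta} and \eqref{eq:small}, there is a piecewise constant function $k(x)\in(0,k_0)$ with $\theta(k(x))=\theta_0(x)$. The wave number of strand $0$ is $k^{(0)}:=k(x)$, and we put $k^{(i)}:=0$ for $i\geq1$. Let $f_i^y$ be the second component of $f_i$, and set
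\[
 \Phi(x):=\int_0^x\frac{k}{\cos\alpha_0},\qquad
 B:=\int_0^1\Big(\sum_{i\geq1}f_i^y\,\bar w_i'+j(k)\,\Phi'\Big)\dd x .
\]
The function $\Phi$ is strictly increasing. Using $e=\theta+kj$ and Definition~\ref{def:web}(a), we find
\begin{equation}\label{eq:B}
 \sum_{i=0}^m\frac{e(k^{(i)})}{\cos\alpha_i}=F+\sum_{i\geq1}f_i^y\,\bar w_i'+j(k)\,\Phi' .
\end{equation}
Let $\Phi_l^\eps\in\pi\Z$ be a point nearest to $\Phi(t_l)/\eps$.

\medskip\noindent\textbf{Step 1: The comparison path.}
On the $l$-th interval, place a rotated copy of $Q_k$ along the line $y=\bar h_0(\eps x)/\eps$, with phase coordinate $\Phi(\eps x)/\eps$. For $i\geq1$, place a rotated copy of $Q_0$ along the line $y=\bar h_i(\eps x)/\eps$, shifted by $\eps^{-1/2}$ away from strand $0$. Shift it upward if $\bar w_i\equiv0$. Keep those $x$ for which the phase lies between $\Phi^\eps_{l-1}+\frac\pi2$ and $\Phi_l^\eps-\frac\pi2$. This removes only a length $O(1)$.

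By Remark~\ref{rem:tilt}, for small $H_0$ this is a path in $\cC$ with $|w_i|\geq\eps^{-1/2}$. The integral of $P$ over it is exponentially small. Join each of its two ends to $\cM^{m+1}$ by a segment, at cost $O(1)$. The new ends lie on gates.

We connect consecutive pieces at $t_l$, for $0<l<N$, as follows. Choose signs $s_i^l$ by the rule
\[
 s_i^l=-1\ \text{ if }f_i^y\text{ jumps up at }t_l,\qquad s_i^l=+1\ \text{ if }f_i^y\text{ jumps down at }t_l .
\]
If there is no jump, let $s_i^l$ be the sign of $w_i$ on the preceding piece. Move inside the gate to a position with $s_i^lw_i\geq1$ for all $i$. Turn $\varphi$ by $\pi$, through $\Phi_l^\eps$. Then move inside the next gate to the start of the next piece, adjusting also the other phases. By Definition~\ref{def:web}(b), $\bar w_i(t_l)=0$ whenever $f_i^y$ jumps. So these moves can be made with length and cost $O(\eps^{-1/2})$.

Call the resulting path $\bar U$. By \eqref{eq:action} and \eqref{eq:B},
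\begin{equation}\label{eq:upper}
 \eps\cA(\bar U)\to B .
\end{equation}
Let $U$ be a minimizer in the class of $\bar U$, defined on $[0,L]$, and let $u$ be the corresponding solution. Then $L$ and the total energy of $u$ are $O(1/\eps)$.

\medskip\noindent\textbf{Step 2: The lower bound.}
The curve $\gamma(\bar U)$ crosses each slab at most once, so its itinerary admits no cancellation. It is therefore a subsequence of the itinerary of $\gamma(U)$. Hence there are times $0=x_0<x_1<\dots<x_N=L$ with
\begin{equation}\label{eq:hook}
 \varphi(x_l)=\Phi_l^\eps,\qquad s_i^l\,w_i(x_l)>0\qquad(0<l<N).
\end{equation}
Between consecutive times, $c/\eps\leq[\varphi]\leq C\sqrt{[x]\,\cA(U)}$. So $x_l-x_{l-1}\geq c/\eps$.

On $(x_{l-1},x_l)\times\R$ define the defects
\[
 D_i:=\tfrac12|\nabla u_i|^2+V_\circ(u_i)-\partial^\perp_{\alpha_i}Z_{k^{(i)}}(u_i)-u_i^*\omega_{k^{(i)}},
\]
using the values of $\alpha_i$ and $k^{(i)}$ on $(t_{l-1},t_l)$. By Lemma~\ref{lem:cal}, $D_i\geq0$. Apply Lemma~\ref{lem:flux} and sum over $i$ and $l$. Recall that $j(0)=0$. By Definition~\ref{def:web}(a), the horizontal terms add up to $FL$, and the vertical terms depend only on the $w_i$. We obtain
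\[
 \cA(U)=\iint\Big(\sum_iD_i+P\Big)+\sum_{l=1}^N\Big(\sum_{i\geq1}f_i^y\,[w_i]_{x_{l-1}}^{x_l}+j(k)\,[\varphi]_{x_{l-1}}^{x_l}\Big)+O(\eps^{-1/2}).
\]
Sum by parts in $l$. For $0<l<N$, the term $w_i(x_l)$ is multiplied by minus the jump of $f_i^y$ at $t_l$. This product is non-negative by \eqref{eq:hook}. In the same summation for $B$ the corresponding products vanish, by Definition~\ref{def:web}(b). The endpoint terms and the phase terms agree with those of $B/\eps$ up to $O(\eps^{-1/2})$. Thus
\[
 \eps\cA(U)\geq B+\eps\iint\Big(\sum_iD_i+P\Big)-o(1).
\]
Comparison with \eqref{eq:upper} gives
\begin{equation}\label{eq:defect}
 \eps\iint\Big(\sum_iD_i+P\Big)\to0,\qquad\eps\cA(U)\to B .
\end{equation}

\medskip\noindent\textbf{Step 3: Convergence of the strands.}
The curves $x\mapsto\eps\gamma(U(x/\eps))$ are bounded in $H^1$. Along a subsequence, $\eps x_l\to\bar x_l$, and these curves converge uniformly to a curve $(h_0^\infty,\dots,h_m^\infty,\varphi^\infty)$.

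Let $I$ be a compact subinterval of $(\bar x_{l-1},\bar x_l)$, and take increments over $I$. Consider
\[
 \theta(k')\big(\cos\alpha\,[x]+\sin\alpha\,[h_0^\infty]\big)+j(k')[\varphi^\infty] .
\]
By Lemmas~\ref{lem:cal} and~\ref{lem:flux}, for every $\alpha$ and every $|k'|<k_0$ this is at most the limiting energy of the $0$-th component over $I$. By \eqref{eq:defect}, equality holds at $(\alpha,k')=(\alpha_0,k)$. So both partial derivatives vanish there. Since $\theta'=-kj'$ and $j'>0$, we get
\[
 [h_0^\infty]=\tan\alpha_0\,[x],\qquad[\varphi^\infty]=\frac{k}{\cos\alpha_0}\,[x].
\]
For $i\geq1$ the same argument, with $k'=0$, gives $[h_i^\infty]=\tan\alpha_i\,[x]$.

The increment of $\varphi^\infty$ over $(\bar x_{l-1},\bar x_l)$ is $\Phi(t_l)-\Phi(t_{l-1})$, and $k>0$. It follows that $\bar x_l=t_l$ for all $l$. The initial values agree, so $h_i^\infty=\bar h_i$. The limit is unique, and hence the whole family converges. In particular $\eps L\to1$, so $u_\eps$ is defined on $\Omega$ for small $\eps$. The bound $\|R\|_{L^2}\leq r$ on each slice now gives
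\[
 u_{\eps,i}\to\big(\sgn(y-\bar h_i(x)),0\big)\qquad\text{in }L^2_{\rm loc}.
\]

By \eqref{eq:defect}, the total energy $E_\eps$ tends to $B+F$, the integral of \eqref{eq:B} over $[0,1]$. This is less than $2(m+1)$ for small $H_0$. The energy over each interval $I$ as above tends to the integral of \eqref{eq:B} over $I$. So no energy concentrates on the lines $x=t_l$.

\medskip\noindent\textbf{Step 4: Convergence of the potential energy.}
Let $\zeta_i$ be a subsequential limit of $\eps^{-1}V_\circ(u_{\eps,i})\dd x\dd y$. On each open strip $(t_{l-1},t_l)\times\R$, Step 3 shows that
\[
 \partial_{\alpha_i}^\perp Z_{k^{(i)}}(u_{\eps,i})\to\theta_i\,\cH^1\llcorner\Gamma_i
\]
in distributions. Inequality \eqref{eq:cal} can be written as
\[
 (t^2-1)V_\circ(u_i)+D_i\geq(t-1)\,\partial^\perp_{\alpha_i}Z_{k^{(i)}}(u_i).
\]
Rescale and pass to the limit, using \eqref{eq:defect}. This gives $(t^2-1)\zeta_i\geq(t-1)\theta_i\,\cH^1\llcorner\Gamma_i$. Divide by $t-1$ and let $t\to1$ from each side, to obtain $2\zeta_i=\theta_i\,\cH^1\llcorner\Gamma_i$. By \eqref{eq:defect}, $P$ contributes nothing to the limit. Theorem~\ref{thm:web} is proved. \qed

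\section{Webs of infinite complexity}\label{sec:infinite}

We fix $H\leq\min\{H_0,\theta_*/2\}$ and an angle $\bar\alpha>0$ with $(m+1)\theta_*(1-\cos\bar\alpha)<H$. By \eqref{eq:small}, the requirement $0<\theta_0<\theta_*$ follows from Definition~\ref{def:web}(a) as long as all $|\alpha_i|<\bar\alpha$. We only use such webs.

When several strands lie on one line, the sum of their vectors $f_i$ is their \emph{force}. If strand $0$ is among them, any prescribed force compatible with (a) determines the direction of the line and the tension $\theta_0$.

\subsection{A local surgery}

\begin{defn}
Let $G\subset\{1,\dots,m\}$ and $i\in G$. A point $p$ of a web is a \emph{merging vertex of type $(G,i)$} if there is an open interval $J$ around its abscissa on which the following hold.
\begin{enumerate}[label=(\roman*)]
\item To the left of $p$, the strands in $\{0\}\cup G\setminus\{i\}$ lie on one line through $p$, and strand $i$ lies on a different line through $p$.
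\item To the right of $p$, the strands in $\{0\}\cup G$ lie on one line.
\item No other change of slope occurs over $J$.
\end{enumerate}
We call $J$ a \emph{window}, and $|G|$ the \emph{order} of the vertex.
\end{defn}

\begin{lem}[Surgery]\label{lem:surgery}
Let $p$ be a merging vertex of order $g\geq2$, with window $J$, and let $\delta>0$. One can change the web over a compact subset of $J$, increasing $\max|\alpha_i|$ by less than $\delta$, so that the new web has over $J$ one merging vertex of order $g-1$ and one of order $g$, with distinct abscissas.
\end{lem}

\begin{proof}
Let $(G,i)$ be the type of $p$. Let $f$ be the force of the strands $\{0\}\cup G\setminus\{i\}$ to the left of $p$, and let $f_i$ be the force of strand $i$ there. The outgoing force is $f+f_i$. By reflection we may assume that strand $i$ arrives from above, so that $f_i$ has smaller slope than $f$. Choose $i'\in G\setminus\{i\}$, and a point $p_0$ over $J$, to the left of $p$, on the incoming line of $f$.

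At $p_0$, turn strand $i'$ downward by a small angle $\beta$, and call its new force $f'$. The other strands of its group continue together with force $f-f'$, which is turned slightly upward. They meet strand $i$ at a point $p'$ slightly to the left of $p$. There strand $i$ joins them, and all continue with force $f-f'+f_i$.

For $\beta=0$, the slope of this force lies strictly between the slopes of $f_i$ and $f$. For small $\beta$ it is therefore smaller than the slope of $f'$, by an amount bounded away from zero. Since $p'$ lies above strand $i'$, the group meets strand $i'$ at a point $p''$ to the right of $p'$. Both $p'$ and $p''$ tend to $p$ as $\beta\to0$.

The quantity (position)$\wedge$(force) is constant along each straight piece. Hence
\[
 p''\wedge(f+f_i)=p_0\wedge f'+p_0\wedge(f-f')+p\wedge f_i=p\wedge(f+f_i).
\]
So $p''$ lies on the original outgoing line. From $p''$ on, let all the strands in $\{0\}\cup G$ follow that line with force $f+f_i$.

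The total force is unchanged, and strands turn only where they touch strand $0$. The result is thus a web. The point $p'$ is a merging vertex of type $(G\setminus\{i'\},i)$, and $p''$ is one of type $(G,i')$. As $\beta\to0$, every new angle tends to a value between the two original incoming angles. This gives the bound on the angles.
\end{proof}

\begin{prop}\label{prop:iterate}
Let $\cW$ have a merging vertex of order $g\geq1$, with window $J$, and let $\delta>0$. There is a sequence of webs $\cW_N$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item They agree with $\cW$ outside a fixed compact subset of $J$.
\item Their largest angle exceeds that of $\cW$ by less than $\delta$.
\item Their slopes and tensions converge almost everywhere.
\item The union of the limiting strands has a point of $\Sing^{(g-1)}$ on strand $0$, over $J$.
\end{enumerate}
\end{prop}

\begin{proof}
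We use induction on $g$. For $g=1$ take $\cW_N=\cW$. The vertex is singular because two non-parallel segments meet there.

Let $g\geq2$. Apply Lemma~\ref{lem:surgery}, then apply it again to the new vertex of order $g$, and so on. Use nested windows $J=J_1\Supset J_2\Supset\cdots$ that shrink to a point $x_*$, and tolerances whose sum is less than $\delta/2$. The $s$-th surgery leaves a merging vertex of order $g-1$. We can choose $J_{s+1}$ so that this vertex has a window $J_s'\subset J_s\setminus\overline{J_{s+1}}$. The windows $J'_s$ are disjoint.

Apply the induction hypothesis in each $J_s'$, with tolerance $\delta/2$. Changes made in disjoint windows do not affect one another. Let $\cW_N$ be obtained by performing the first $N$ surgeries, and then using the $N$-th web of the inductive sequence in each of $J_1',\dots,J_N'$. Properties (i)--(iii) follow. The limit has a point of $\Sing^{(g-2)}$ on strand $0$ over each $J_s'$. These points are distinct, and they converge to the point of strand $0$ over $x_*$. This gives (iv).
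\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let the strands $0,\dots,m-1$ lie on one line, let strand $m$ meet them at $(\frac12,0)$ at a small angle, and let all continue along the $x$-axis. Choose the incoming directions so that the total force is $(F,0)$. This is a web with a merging vertex of order $m$. Let $\Omega:=B_{1/4}((\frac12,0))$. Apply Proposition~\ref{prop:iterate} with a small window, and with $\delta$ so small that all angles stay below $\bar\alpha$.

The strands of $\cW_N$ converge uniformly to Lipschitz graphs $\Gamma_0,\dots,\Gamma_m$. By dominated convergence,
\begin{equation}\label{eq:final}
 \zeta_{\cW_N}\stackrel*\rightharpoonup\zeta:=\frac12\sum_{i=0}^m\theta_i\,\cH^1\llcorner\Gamma_i,\qquad\theta_*-H\leq\theta_i\leq\theta_* .
\end{equation}
The support of $\zeta$ is $S=\bigcup_i\Gamma_i$, and $\Sing^{(m-1)}$ has a point in $\Omega$.

Apply Theorem~\ref{thm:web} to each $\cW_N$. The energy bound does not depend on $N$, so a diagonal choice $\eps_N\to0$ gives locally minimizing solutions satisfying \eqref{eq:limit} with this $\zeta$. Their $i$-th components converge in $L^1$ to $a^+$ above $\Gamma_i$ and to $a^-$ below it. The jump set of the limit is therefore $S$, up to an $\cH^1$-null set. \qed

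\begin{rem}[The role of the tangential density]
On strand $0$, the full energy density is $e(k)$ and twice the potential density is $\theta(k)$. So the residual density of \cite{DFWW} is $\rho=kj(k)>0$. At each merging vertex, $k$ increases by the amount needed to balance the horizontal forces. This continuous freedom is what permits infinitely many vertices, in agreement with the finiteness theorem of \cite{AA} for discrete densities.
\end{rem}

\section{The structure of the singular set}\label{sec:structure}

We now prove Theorem~\ref{thm:structure}. The statement is local, so we work in a disc.

\subsection{The stress function}
The tensor $\Theta\,\tau\otimes\tau\,\cH^1\llcorner S$, with $\tau$ the unit tangent, is symmetric, non-negative and divergence-free. It is therefore the cofactor of $D^2\Psi$ for a convex function $\Psi$. We have $\Delta\Psi=\zeta$, and $\Psi$ is locally affine outside $S$.

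We use standard consequences of the monotonicity formula \cite{Si}. The density $\Theta(p)$ exists everywhere and is upper semicontinuous, so $\Theta\geq\eta$ on all of $S$. Tangent cones satisfy the same lower bound, and the blow-ups of $S$ converge locally to their supports in Hausdorff distance.

The blow-ups of $\Psi$ at $p$ converge to the support function of the subdifferential $\partial\Psi(p)$. So the tangent cone at $p\in S$ is a finite union of rays, and $\partial\Psi(p)$ is a polygon, possibly a segment. The outer normals of its sides are the directions of the rays. The lengths of its sides are the densities of the rays, and so are at least $\eta$. Its perimeter is $2\Theta(p)$, where a segment is counted twice.

\begin{lem}[Density drop]\label{lem:drop}
A point of $S\setminus\Sing^{(1)}$ is of finite type. If $p_n\to p$, with $p_n\in\Sing\setminus\{p\}$, then
\begin{equation}\label{eq:drop}
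 \limsup_n\Theta(p_n)\leq\Theta(p)-\eta .
\end{equation}
Moreover, along a subsequence, $\partial\Psi(p_n)$ lies within $o(1)$ of a fixed segment.
\end{lem}

\begin{proof}
Take $p=0$, and consider one ray of the tangent cone, say the positive $x$-axis. The corresponding side of $\partial\Psi(0)$ is a vertical segment $I$, with upper endpoint $\xi^+$, lower endpoint $\xi^-$, and length $|I|\leq\Theta(0)$. If points tend to $0$ in the direction of this ray, their subdifferentials lie within $o(1)$ of $I$. This follows from the closedness and monotonicity of $\partial\Psi$.

In a thin sector around the ray, $S$ lies in a region $|y|\leq o(x)$. Above and below this region $\Psi$ is affine. By blow-up, it equals $A^\pm:=\Psi(0)+\xi^\pm\cdot(x,y)$ there. Since $\Psi\geq A^\pm$, the sets $\{\Psi=A^\pm\}$ are convex. They contain $0$ and lie in $\{\pm y\geq0\}$. Inside the sector they are therefore given by $y\geq g^+(x)$ and $y\leq g^-(x)$. Here $g^+$ and $-g^-$ are non-negative, convex and $o(x)$. The graphs of $g^\pm$ lie in $S$.

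By convexity there are two cases.
\begin{itemize}
\item $g^+=g^-=0$ near $0$. Then $S$ is a segment in the sector near $0$.
\item $g^+>g^-$ for all small $x>0$. Then one of $g^\pm$ is not affine on any interval $(0,x)$, and its graph contains singular points tending to $0$.
\end{itemize}
If $0\notin\Sing^{(1)}$, the first case holds for every ray, so $0$ is of finite type.

Now let $p_n=(x_n,y_n)\to0$ be singular. It suffices to prove \eqref{eq:drop} along a subsequence that approaches one ray, which we take to be the one above. We are then in the second case. After a further extraction and a reflection, $y_n<g^+(x_n)$ for all $n$. Let $\hat p_n:=(x_n,g^+(x_n))\in S$. The polygon $\partial\Psi(\hat p_n)$ has diameter at least $\eta$ and lies within $o(1)$ of $I$. So it contains a point with second coordinate at most $\xi_2^+-\eta+o(1)$.

The point $p_n$ lies directly below $\hat p_n$. By monotonicity, every point of $\partial\Psi(p_n)$ has second coordinate at most $\xi_2^+-\eta+o(1)$. Thus $\partial\Psi(p_n)$ lies within $o(1)$ of a segment of length $|I|-\eta$. Its perimeter is at most $2(|I|-\eta)+o(1)$, which proves \eqref{eq:drop}.
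\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}

Lemma~\ref{lem:drop} identifies $\Sing^{(1)}$ with the set of points of infinite type. Together with $\Theta\geq\eta$ on $S$, it also gives $\Theta\geq2\eta$ on $\Sing^{(1)}$.

Let $p\in\Sing^{(1)}$. Choose singular points $p_n\to p$, $p_n\neq p$, whose subdifferentials lie within $o(1)$ of a fixed segment. We claim that $\Theta(p_n)\geq2\eta-o(1)$.

Suppose first that $\partial\Psi(p_n)$ is a segment. If $p_n$ were of finite type, it would be regular. So $p_n\in\Sing^{(1)}$, and $\Theta(p_n)\geq2\eta$. Otherwise $\partial\Psi(p_n)$ has at least three sides. Each has length at least $\eta$, and so is nearly parallel to the fixed segment. As we go around the polygon, at least two sides are traversed in the same sense along that segment. Hence the diameter is at least $2\eta-o(1)$, and so is $\Theta(p_n)$.

By \eqref{eq:drop}, $\Theta(p)\geq3\eta$. This is \eqref{eq:rank} for $n=1$, and \eqref{eq:drop} gives the remaining cases by induction. Since $\Theta$ is finite, $\bigcap_n\Sing^{(n)}=\varnothing$. Each set $\Sing^{(n)}\setminus\Sing^{(n+1)}$ is discrete, so $\Sing$ is countable.

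Finally, take $m=n+1$ in Theorem~\ref{thm:main}. The limit \eqref{eq:final} has a point $p\in\Sing^{(n)}$, and we may take $\eta=(\theta_*-H)/2$. Each of the $n+2$ strands has tension at most $\theta_*$ and angles at most $\bar\alpha$. Hence
\[
 \frac{\Theta(p)}\eta\leq\frac{(n+2)\,\theta_*}{(\theta_*-H)\cos\bar\alpha}.
\]
The right side tends to $n+2$ as $H\to0$. So the constant in \eqref{eq:rank} is optimal. \qed

\end{document}
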